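\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Global scaling attractors of interacting Holographic Dark Energy\\ in Brans-Dicke cosmology and the coincidence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behaviour of interacting holographic dark energy from the full Brans-Dicke equations, for every $\omega_{BD}>0$ and with no ansatz for the scalar field. For the future event horizon cut-off we allow baryons, radiation, spatial curvature and any continuously differentiable interaction $Q=H\rho_\Lambda f(r)$, where $r=\rho_m/\rho_\Lambda$. We prove that $r$ has a limit in every expanding solution. Whenever this limit is finite, the solution tends to an explicit accelerating scaling solution. For $Q=3H(\lambda_\Lambda\rho_\Lambda+\lambda_m\rho_m)$ with $\lambda_\Lambda>0$, one scaling solution attracts all expanding initial data with $\Omega_k<\Omega_\Lambda$ if and only if $3\lambda_m\le\sqrt{4+6/\omega_{BD}}-1$. We find exactly the couplings for which the model has no expanding solution, and the condition for the global attractor to be a Big Rip. For $3\lambda_m\le1$ the final value of $r$ is smaller than in Einstein gravity. For the Hubble horizon cut-off in a flat universe we obtain the global attractor and the exact condition for its acceleration.
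\end{abstract}
\maketitle

\section{Introduction}

Distant supernovae show that the cosmic expansion is speeding up \cite{SN}. The dark energy held responsible has today a density comparable with that of dark matter, although in the standard model the two dilute at very different rates. This is the coincidence problem. An exchange of energy between the dark components can ease it by producing an accelerating scaling attractor, on which the ratio of their densities is constant \cite{Amendola}. Such an attractor removes the dependence on initial conditions only within its basin, and linear stability does not determine that basin.

Holographic dark energy (HDE) has the density $\rho_\Lambda=3c^2M_P^2L^{-2}$, where $c>0$ is a constant and $L$ is an infrared cut-off \cite{Cohen,Li}. Li obtained acceleration by taking $L$ to be the future event horizon \cite{Li}, and Pav\'on and Zimdahl obtained it with the Hubble horizon and an interaction \cite{Pavon}. A recent review is Ref.~\cite{Review}. In Einstein gravity the equilibria of interacting HDE were studied in Refs.~\cite{Berger,Setare,Karwan}. In particular, Karwan analysed the linear stability of the scaling points for a linear interaction, and noted that a second, unstable point appears at strong coupling \cite{Karwan}. Kim, Lee and Lee explained that the event horizon model consists of a local differential equation and a boundary condition in the future \cite{Causality}.

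Gong carried HDE over to Brans-Dicke theory \cite{BD} and found an accelerating solution without matter \cite{Gong}; see also Refs.~\cite{KLM,Xu}. Much of the later work prescribes the scalar field, either as a power of the scale factor \cite{Banerjee,Sheykhi} or as a logarithm \cite{Singh}. Gong and Liu kept the field dynamical for the Hubble cut-off \cite{GongLiu}. They reduced the flat two-fluid model to one equation, located its interacting fixed points numerically, and argued that the model is not viable at large $\omega_{BD}$. Phase-plane studies also exist for that cut-off with a scalar potential \cite{LGC} and for agegraphic dark energy \cite{Age}.

The work closest to ours is that of Felegary, Darabi and Setare \cite{FDS}. They assumed $\phi=a^n$ and a linear interaction, and listed fixed points and eigenvalues for equal couplings. From numerical curves for several values of $\omega_{BD}$ they concluded that the coincidence problem is almost resolved for both cut-offs.

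We know of no global convergence result for the event horizon model with a dynamical Brans-Dicke field. Here we prove one for an arbitrary interaction function, with baryons, radiation and curvature included and with the future boundary condition enforced. The key step is a choice of variables in which the dark sector is a planar system where each variable favours the growth of the other. The use of invariant quadrants for such cooperative systems is classical \cite{Hirsch}, and we give the required argument in full. Section II sets up the model and Section III contains the convergence theorems. Section IV applies them to the coincidence problem.

\section{Interacting HDE model with a dynamical Brans-Dicke field}

We write $\omega=\omega_{BD}$. In signature $(-+++)$ the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\Big(\frac{\phi^2}{8\omega}R-\frac12\partial_\mu\phi\,\partial^\mu\phi+L_M\Big).
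\end{equation}
The squared Planck mass is $\Phi=\phi^2/4\omega$, so that
\begin{equation}
\rho_\Lambda=3c^2\Phi L^{-2}.\label{hde}
\end{equation}
We take $\omega>0$, which is the range in which this action gives positive $\Phi$ and $\rho_\Lambda$. Put $\psi=\dot\Phi/\Phi$. In a Friedmann-Robertson-Walker universe the Friedmann equation and the scalar field equation are
\begin{eqnarray}
H^2+\frac{k}{a^2}+H\psi-\frac{\omega}{6}\psi^2&=&\frac{\rho_\Lambda+\rho_m+\rho_b+\rho_\gamma}{3\Phi},\label{fried}\\
\frac{d}{dt}\Big(H-\frac{\omega}{3}\psi\Big)&=&-2H^2-\frac{k}{a^2}+\omega H\psi+\frac{\omega}{6}\psi^2.\label{scalar}
\end{eqnarray}
The second is $R+2\omega\Box\Phi/\Phi-\omega(\partial\Phi)^2/\Phi^2=0$. The dark components obey
\begin{equation}
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_\Lambda+3H(1+w_\Lambda)\rho_\Lambda=-Q,\label{cons}
\end{equation}
while baryons and radiation have $\rho_b\propto a^{-3}$ and $\rho_\gamma\propto a^{-4}$. For $H\neq0$ the remaining gravitational equation follows from the Bianchi identity. The interaction is
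\begin{equation}
Q=H\rho_\Lambda f(r),\qquad r=\rho_m/\rho_\Lambda,
\end{equation}
where $f$ is any $C^1$ function on $[0,\infty)$. It may be nonlinear and may change sign. The linear interaction of Refs.~\cite{Karwan,FDS} is
\begin{equation}
f(r)=\nu+\mu r,\qquad \nu=3\lambda_\Lambda,\qquad \mu=3\lambda_m.\label{linear}
\end{equation}
We shall use the constants
\begin{equation}
\kappa=\frac{3}{2\omega},\qquad \beta=\sqrt{1+\kappa},\qquad \mu_c=2\beta-1=\sqrt{4+\frac{6}{\omega}}-1.
\end{equation}

Once $L$ is specified these equations are closed, so there is no freedom to prescribe $\phi(a)$. For $k=0$, inserting $\phi\propto a^n$ in Eq.~(\ref{scalar}) gives
\begin{equation}
(\kappa-n)\dot H=(n^2+3n-2\kappa)H^2.
\end{equation}
The deceleration parameter $q=-1-\dot H/H^2$ is then constant, in agreement with the consistency condition of Ref.~\cite{GongLiu}. For the values $n=0.005$ and $\omega=10^4$ used in Ref.~\cite{FDS} one gets $q\simeq2$. From now on $n=d\ln\phi/d\ln a$ is a dynamical quantity.

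We introduce the variables
\begin{equation}
h=HL,\quad u=L\Big(H-\frac{\omega}{3}\psi\Big),\quad r_b=\frac{\rho_b}{\rho_\Lambda},\quad r_\gamma=\frac{\rho_\gamma}{\rho_\Lambda},\quad K=\frac{kL^2}{a^2}.
\end{equation}
Then $L\psi=2\kappa(h-u)$. The usual density parameters are $\Omega_\Lambda=c^2/h^2$ and $\Omega_k=k/(aH)^2=K/h^2$. Equation (\ref{fried}) becomes
\begin{equation}
\beta^2h^2=\kappa u^2+E,\qquad E=c^2(1+r+r_b+r_\gamma)-K.\label{constraint}
\end{equation}

The Hubble horizon cut-off is $h=1$. The future event horizon cut-off is
\begin{equation}
L=a\int_t^{t_f}\frac{dt}{a},\label{horizon}
\end{equation}
where $t_f\le\infty$ is the final time of the solution. Equation (\ref{horizon}) is equivalent to $\dot L=h-1$ together with $L/a\to0$ as $t\to t_f$. Define a new time by $d\sigma=dt/L$. The equation $\dot L=h-1$ gives $L/a\propto e^{-\sigma}$. Therefore \emph{$L$ is the event horizon exactly when the solution extends to $\sigma=\infty$.}

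\section{Global dynamics of the interacting model}

We now find the fixed points for each cut-off and then determine which solutions approach them.

\subsection{Future event horizon cut-off}

Let a prime denote $d/d\sigma$. Equations (\ref{hde}), (\ref{scalar}) and (\ref{cons}) give
\begin{eqnarray}
u'&=&\beta^2(h-u)^2-u^2-u-K,\label{du}\\
r'&=&h\,[f(r)-r\Gamma],\qquad \Gamma=1+2\kappa+\frac{2(1-\kappa u)}{h},\label{dr}\\
r_b'&=&-h\Gamma r_b,\qquad r_\gamma'=-h(\Gamma+1)r_\gamma,\qquad K'=-2K,\label{drest}
\end{eqnarray}
and $w_\Lambda=-(\Gamma+f)/3$. Here $h$ is the positive root of Eq.~(\ref{constraint}). Conversely, a solution of this system gives a solution of the field equations through $(\ln a)'=h$, $(\ln L)'=h-1$ and $(\ln\Phi)'=2\kappa(h-u)$.

We call initial data \emph{admissible} if $r,r_b,r_\gamma\ge0$ and $K<c^2$, with $u$ arbitrary. The last inequality says $\Omega_k<\Omega_\Lambda$, and is automatic for $k\le0$. A \emph{horizon solution} is one that starts from admissible data and exists, with $r\ge0$, for all $\sigma\ge0$. Since $K\propto e^{-2\sigma}$, every expanding solution with non-negative densities that satisfies Eq.~(\ref{horizon}) is a horizon solution from some time on.

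Along a solution with admissible data, $E\ge c^2-\max\{K(0),0\}>0$. Hence $h\ge h_{\min}$ for a constant $h_{\min}>0$, and $\beta h>\sqrt\kappa\,|u|$. In terms of $D=\beta(h-u)-u$ we have
\begin{equation}
u'=D(D+2u)-u-K,\qquad h\Gamma=\mu_ch+2+2(\beta-1)D.\label{D}
\end{equation}
Since $\beta-1<\sqrt\kappa<\beta$,
\begin{equation}
D+2u=\beta h-(\beta-1)u>0,\qquad h(\Gamma+1)=2(\beta^2h-\kappa u)+2>2.\label{pos}
\end{equation}
Equations (\ref{du}), (\ref{D}) and (\ref{pos}) imply
\begin{equation}
u'\ge\beta^2h^2-u-K\quad\mbox{if }u\le0,\qquad\quad u'\le-u-K\quad\mbox{if }D\le0.\label{ubounds}
\end{equation}
The second case includes $u\ge h$.

\subsubsection{Fixed points}

At a fixed point $K=0$, and then Eq.~(\ref{ubounds}) forces $0<u<h$. Thus $\Gamma>1$ and $r_b=r_\gamma=0$. Put $s=\beta(h-u)/u$. The equation $u'=0$ gives $s>1$ and
\begin{equation}
u=\frac1{s^2-1},\qquad h=\frac{\beta+s}{\beta(s^2-1)},\qquad \Gamma=2\beta s-1,\qquad n=\frac{\kappa s}{\beta+s}.\label{fixed}
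\end{equation}
The constraint (\ref{constraint}) becomes
\begin{equation}
c^2(1+r)={\cal E}(s)\equiv\frac{s^2+2\beta s+1}{(s^2-1)^2}=\frac{\beta+1}{2(s-1)^2}-\frac{\beta-1}{2(s+1)^2}.\label{calE}
\end{equation}
The last form shows that ${\cal E}$ is convex, has negative derivative, and falls from $\infty$ to $0$ on $s>1$. So Eq.~(\ref{calE}) defines a smooth decreasing function $s(r)$. We set
\begin{equation}
U(r)=\frac{1}{s(r)^2-1},\qquad f_*(r)=r\,[2\beta s(r)-1],\label{fstar}
\end{equation}
and note that $dU/dr>0$. The fixed points correspond exactly to the roots $r\ge0$ of
\begin{equation}
f(r)=f_*(r).\label{balance}
\end{equation}
The function $f_*$ depends on $c$ and $\omega$ but not on the interaction. In general $q=-1/h-h'/h^2$, so every fixed point accelerates. The point with $r=0$ and $c=1$ is Gong's solution \cite{Gong}.

On the invariant plane $r_b=r_\gamma=K=0$, denote $h$ and $\Gamma$ by $h_0(u,r)$ and $\Gamma_0(u,r)$, and write the system as
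\begin{equation}
u'=F(u,r),\qquad r'=h_0\,g(u,r),\qquad g=f(r)-r\Gamma_0.\label{plane}
\end{equation}
We have seen that $F>0$ for $u\le0$, that $F<0$ for $u\ge h_0$, and that $F$ vanishes only at $u=U(r)$. Together with a direct differentiation of $g$, this gives
\begin{equation}
{\rm sign}\,F={\rm sign}\,[U(r)-u],\qquad \partial_ug=\frac{2\kappa r\,[c^2(1+r)+u]}{\beta^2h_0^3},\qquad g(U(r),r)=f(r)-f_*(r).\label{coop}
\end{equation}
In particular $\partial_ug>0$ for $u\ge0$ and $r>0$.

The linearization of the full system at a fixed point is block triangular. Three eigenvalues are $-2$, $-h\Gamma$ and $-h(\Gamma+1)$. The other two belong to the Jacobian $J$ of Eq.~(\ref{plane}). Since $0<u<h_0$ and $\partial_uh_0<1$, we have $J_{11}<0$, $J_{12}>0$ and $J_{21}\ge0$, so both are real. Differentiating $F$ and $h_0g$ along $u=U(r)$ gives
\begin{equation}
\det J=J_{11}\,h\,\frac{d}{dr}(f-f_*).
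\end{equation}
If $d(f-f_*)/dr<0$, then $\det J>0$. This forces $J_{22}<0$, and the point is an attractor. If $d(f-f_*)/dr>0$, the point is a saddle. There are no repellers.

\subsubsection{Decay of baryons, radiation and curvature}

Consider any horizon solution. We first show that at late times $r$ stays outside the closed set $Z=\{r\ge0: f(r)+r+2\le0\}$. By Eq.~(\ref{pos}), $r'\le h[f(r)+r]$. Thus $r'\le-h_{\min}$ in a neighbourhood of $Z$, and a level in $Z$ can only be crossed downwards. Suppose that $r(\sigma_j)\in Z$ for a sequence $\sigma_j\to\infty$. Then $r(\sigma_j)$ decreases to some $z\in Z$, and $z\le r(\sigma)\le r(\sigma_j)$ for $\sigma\ge\sigma_j$. Hence $r\to z$, which contradicts $r'\le-h_{\min}$.

Next, differentiating Eq.~(\ref{constraint}) at an instant when $u=h$ gives
\begin{equation}
(h-u)'=\frac{c^2}{2\beta^2}\Big(f(r)+r+2+r_b+\frac2h\Big).
\end{equation}
This is positive at late times, so the inequality $u<h$ then persists once it holds. It must come to hold, since otherwise Eq.~(\ref{ubounds}) would give $u'\le-h_{\min}+o(1)$ with $u$ positive forever. Equation (\ref{ubounds}) also gives $u'\ge\beta^2h_{\min}^2-o(1)$ whenever $u\le0$, so $u$ becomes and remains positive. Finally, $u<h$ implies $h\Gamma=h+2\kappa(h-u)+2>2$. Therefore, at late times,
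\begin{equation}
0<u<h,\qquad r_b,\ r_\gamma,\ K=O(e^{-2\sigma}).\label{late}
\end{equation}
The inequality $0<u<h$ gives $u^2<E$. So whenever $r$ lies in a given bounded set, $u$ is bounded as well, and Eq.~(\ref{plane}) holds up to errors $O(e^{-2\sigma})$.

\subsubsection{Convergence of the density ratio}

We use moving traps. Take a compact $C^1$ arc of finite positive slope in the region $u,r>0$, along which
\begin{equation}
u\le U(r),\qquad g(u,r)\ge0.\label{arc}
\end{equation}
Let $r_1$ be the value of $r$ at its lower end. For large $\sigma$ let $(\bar u,\bar r)$ be the point of the arc with $\bar r=r_1+e^{-\sigma}$. We claim that at late times the solution cannot leave the quadrant $\{u\ge\bar u,\ r\ge\bar r\}$.

On the edge $u=\bar u$ we have $h\ge h_0(\bar u,\bar r)-O(e^{-2\sigma})>\bar u$. Equation (\ref{du}) then gives $u'\ge F(\bar u,\bar r)-O(e^{-2\sigma})\ge-O(e^{-2\sigma})$. On the edge $r=\bar r$ we have $g(u,\bar r)\ge g(\bar u,\bar r)\ge0$, so $r'\ge-O(e^{-2\sigma})$. Both edges recede at a speed of at least a positive constant times $e^{-\sigma}$. Hence $(u-\bar u)'>0$ on the first edge and $(r-\bar r)'>0$ on the second, which proves the claim. A solution that lies in this quadrant at arbitrarily late times therefore has $\liminf r\ge r_1$.

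There is a mirror statement for arcs with $u\ge U(r)$ and $g\le0$. Let $r_1$ now be the upper end, put $\bar r=r_1-e^{-\sigma}$, and use the quadrant $\{u\le\bar u,\ r\le\bar r\}$. By Eq.~(\ref{coop}), $F\le0$ on its edge $u=\bar u$, $0\le r\le\bar r$, and $g\le0$ on its edge $r=\bar r$, $0\le u\le\bar u$. The same argument gives $\limsup r\le r_1$.

Now suppose that the interval $I=(\liminf r,\limsup r)$, which may be unbounded, is not empty. By continuity it contains a point $r_0$ such that either $f\ge f_*$ near $r_0$ or $f\le f_*$ near $r_0$. Assume the first. There are times $\sigma_j\to\infty$ at which $r=r_0$ and $r'\ge0$. Along a subsequence $u(\sigma_j)\to u_0\ge0$, and $g(u_0,r_0)\ge0$. There are two cases.

(a) Let $u_0\ge U(r_0)$. Take the arc $u=U(r)$, $r_1\le r\le r_0$, with $r_1\in I$ slightly below $r_0$. It satisfies Eq.~(\ref{arc}), and the solution lies in its quadrant at $\sigma_j$ for large $j$.

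(b) Let $u_0<U(r_0)$, so that $F(u_0,r_0)>0$. The orbit of Eq.~(\ref{plane}) through $(u_0,r_0)$ has $g>0$ at small positive times. Indeed, if $g=0$ initially, then initially $g'=F\,\partial_ug>0$. After a short time $\tau$ this orbit is therefore at a point $P$ with $0<u<U(r)$, $g>0$ and $r\in I$. A short segment of slope one with upper end $P$ satisfies Eq.~(\ref{arc}) and has $r_1\in I$. By continuous dependence on initial data for the full system, $(u,r)(\sigma_j+\tau)\to P$. So the solution lies in the quadrant of this segment at $\sigma_j+\tau$ for large $j$.

In both cases $\liminf r\ge r_1$ with $r_1\in I$, which is a contradiction. If $f\le f_*$ near $r_0$, we use times with $r'\le0$ and the mirror traps, and all the inequalities are reversed. Hence $r$ has a limit $r_\infty\in[0,\infty]$.

If $r_\infty$ is finite, then $u$ is bounded and $u'=F(u,r_\infty)+o(1)$. The sign of $F$ in Eq.~(\ref{coop}) gives $u\to U(r_\infty)$. Then $r'$ tends to $h_0[f(r_\infty)-f_*(r_\infty)]$, which must vanish. The solution thus converges to a fixed point.

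\subsubsection{The critical coupling}

Suppose first that $f(r)\le\mu_cr+C_0$ for some constant $C_0\ge0$. Take any admissible data, and follow the solution for as long as it exists with $r\ge0$. Equation (\ref{ubounds}) gives $u\ge\min\{u(0),-c^2\}$. Define
\begin{equation}
M=\max\{E,\ 2(\beta+1)u_+^2\},\qquad u_+=\max\{u,0\}.
\end{equation}
By Eq.~(\ref{constraint}), the first entry attains the maximum exactly when $D\ge0$, and the second exactly when $D\le0$. If $D\ge0$, then $h\Gamma\ge\mu_ch+2$, and Eqs.~(\ref{dr}) and (\ref{drest}) give
\begin{equation}
E'\le c^2C_0h-2E+2c^2.
\end{equation}
In this case $h\le{\rm const}\cdot\sqrt{1+E}$, so $E'<0$ when $M$ is large. If $D\le0$, then $u'\le-u+|K(0)|$, which is also negative when $M$ is large. Hence $M$ is bounded, and so are all the variables. If moreover $f(0)\ge0$, the condition $r\ge0$ is preserved, and the solution exists for all $\sigma\ge0$.

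To treat stronger interactions, put $W=ru^{\beta-1}$ for $r,u>0$. Equation (\ref{D}) gives the identity
\begin{equation}
(\ln W)'=h\Big(\frac{f(r)}{r}-\mu_c\Big)-(\beta+1)+(\beta-1)\frac{D^2-K}{u}.\label{W}
\end{equation}
Since $c^2r\le\beta^2h^2$ and $\sqrt\kappa\,u<\beta h$, we also have
\begin{equation}
h\ge{\rm const}\cdot W^{1/(\beta+1)}.\label{hW}
\end{equation}
Suppose that $\liminf_{r\to\infty}f(r)/r>\mu_c$ and that a horizon solution has $r\to\infty$. Then $h\to\infty$, and Eq.~(\ref{du}) shows that eventually $u\ge1$. Equations (\ref{W}) and (\ref{hW}) give $(\ln W)'\ge\delta\,W^{1/(\beta+1)}$ at late times, for some $\delta>0$. So $W$ diverges at a finite $\sigma$, which is impossible for a horizon solution. We have proved the following.

\begin{theorem}
Let $\omega>0$, $c>0$ and $f\in C^1[0,\infty)$. Allow any spatial curvature and any amounts of baryons and radiation.

(i) In every horizon solution $r$ has a limit $r_\infty\in[0,\infty]$. If $r_\infty$ is finite, it solves Eq.~(\ref{balance}), and the solution converges to the accelerating fixed point (\ref{fixed}).

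(ii) The limit is finite if $f(r)-\mu_cr$ is bounded above. It is also finite if $\liminf_{r\to\infty}f(r)/r>\mu_c$.

(iii) If $f(0)\ge0$ and $f(r)-\mu_cr$ is bounded above, then all admissible data generate horizon solutions.
\end{theorem}

\subsubsection{The linear interaction}

Every function of the form (\ref{linear}) satisfies one of the two conditions in (ii). So every horizon solution converges to a fixed point, and it remains to count the roots of
\begin{equation}
\Delta(r)\equiv f_*(r)-\mu r=\nu.\label{Delta}
\end{equation}

We show that $f_*$ is strictly concave. Regard $s$ as a function of ${\cal E}=c^2(1+r)$, so that $c^2rs={\cal E}s-c^2s$. The function $s({\cal E})$ is convex, because it is the inverse of a decreasing convex function. Moreover, with subscripts denoting derivatives,
\begin{equation}
\frac{d^2({\cal E}s)}{d{\cal E}^2}=\Big(\frac{{\cal E}}{{\cal E}_s}\Big)^3\Big(\frac1{\cal E}\Big)_{ss},\qquad
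\Big(\frac1{\cal E}\Big)_{ss}=\frac2B\Big(A_s-\frac{AB_s}{B}\Big)^2+\frac{2A(2B-A)}{B^2},
\end{equation}
where $A=s^2-1$ and $B=s^2+2\beta s+1$. Since $B>A>0$ and ${\cal E}_s<0$, the second expression is positive and the first is negative. Thus $rs(r)$ is strictly concave, and so are $f_*$ and $\Delta$.

We have $\Delta(0)=0$. By Eq.~(\ref{calE}), $f_*-\mu_cr=2\beta r(s-1)$ grows like $\sqrt r$ at large $r$. For $\mu\le\mu_c$ the concave function $\Delta$ therefore tends to $+\infty$, and its derivative is positive everywhere. For $\mu>\mu_c$ it tends to $-\infty$ and has a finite maximum
\begin{equation}
\nu_{\max}=\max_{r\ge0}\,[f_*(r)-\mu r]\ge0.
\end{equation}
The resulting fixed points for $\nu\ne0$ are listed in Table~\ref{tab}. For $\nu=0$ the value $r=0$ is a root, and it is the only one if $\mu\le\mu_c$.

\begin{table}[h]
\caption{Fixed points for the event horizon cut-off, with $\mu=3\lambda_m$ and $\nu=3\lambda_\Lambda\neq0$.}\label{tab}
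\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline\hline
$\mu$ & $\nu$ & Fixed points\\ \hline
$\mu\le\mu_c$ & $\nu>0$ & one global attractor\\
$\mu\le\mu_c$ & $\nu<0$ & none\\
$\mu>\mu_c$ & $\nu<0$ & one saddle\\
$\mu>\mu_c$ & $0<\nu<\nu_{\max}$ & one attractor (smaller $r$) and one saddle\\
$\mu>\mu_c$ & $\nu=\nu_{\max}>0$ & one point with a zero eigenvalue\\
$\mu>\mu_c$ & $\nu>\nu_{\max}$ & none\\ \hline
\end{tabular}
\end{table}

Finally, the value $\mu_c$ in (iii) cannot be increased. Let $\mu>\mu_c$ and $\nu\ge0$, and take data with $k\le0$ and $u,r>0$. Both $u$ and $r$ stay positive, and Eq.~(\ref{W}) gives $(\ln W)'\ge(\mu-\mu_c)h-\beta-1$. If $W(0)$ is large enough, Eq.~(\ref{hW}) shows that the solution cannot extend to $\sigma=\infty$. These data solve the local equations, but their cut-off is not the event horizon. This completes the proof of the following statement.

\begin{theorem}
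Let $\omega>0$, $c>0$ and $Q=3H(\lambda_\Lambda\rho_\Lambda+\lambda_m\rho_m)$, with real couplings.

(i) Every horizon solution converges to an accelerating fixed point.

(ii) Horizon solutions exist if and only if either $\mu\le\mu_c$ and $\nu\ge0$, or $\mu>\mu_c$ and $\nu\le\nu_{\max}$.

(iii) Let $\lambda_\Lambda>0$. All admissible data generate horizon solutions if and only if
\begin{equation}
3\lambda_m\le\sqrt{4+\frac{6}{\omega}}-1.\label{sharp}
\end{equation}
In that case they all converge to the same linearly stable scaling solution, and $0<r_\infty<\infty$.
\end{theorem}

In particular $\Omega_\Lambda=c^2/h^2$ always has a positive limit for this interaction. The states dominated by dark matter, baryons or radiation, which appear as possible attractors in Ref.~\cite{FDS}, are never end states of the full model.

\subsection{Hubble horizon cut-off}

Now let $h=1$ and $k=0$, and take the interaction (\ref{linear}) with $\nu>0$ and $\mu\ge0$. Put $X=r+r_b+r_\gamma$. Equation (\ref{constraint}) reads
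\begin{equation}
X=X(u)=\frac{\beta^2-c^2-\kappa u^2}{c^2}.\label{X}
\end{equation}
Matter can be present only if $c<\beta$, as Gong and Liu observed \cite{GongLiu}, and we assume this. Then $|u|\le u_m=\sqrt{(\beta^2-c^2)/\kappa}$. With $x=\ln a$ and $\eta=\dot H/H^2$, Eqs.~(\ref{hde}), (\ref{scalar}) and (\ref{cons}) give
\begin{equation}
\frac{du}{dx}=1-3u+\kappa(1-u)^2-u\eta,\qquad
\frac{dX}{dx}=f-r_\gamma-X\,[3+2\kappa(1-u)+2\eta].\label{hub}
\end{equation}
We eliminate $\eta$ by differentiating Eq.~(\ref{X}), and obtain
\begin{equation}
\frac{du}{dx}=\frac{c^2}{2(\beta^2-c^2)}\Big\{X\,[2\beta^2-(2\beta^2+1)u]-u\,(f-r_\gamma)\Big\}.\label{hubu}
\end{equation}
This extends the two-fluid equation of Ref.~\cite{GongLiu}.

Because $\nu>0$, the ratio $r$ stays positive. All the variables are bounded, so solutions exist for all later $x$. The logarithmic derivatives of $r_b/r$ and $r_\gamma/r$ are at most $-f/r\le-\nu c^2/(\beta^2-c^2)$. Hence $r_b$ and $r_\gamma$ decay exponentially. The braces in Eq.~(\ref{hubu}) therefore equal $\Pi(u)+o(1)$, where
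\begin{equation}
\Pi(u)=X(u)\,[2\beta^2-(2\beta^2+1+\mu)u]-\nu u.
\end{equation}
This cubic is positive on $[-u_m,0]$ and negative at $u_m$. On $(0,u_m)$ the function
\begin{equation}
\frac{\Pi(u)}{uX(u)}=\frac{2\beta^2}{u}-2\beta^2-1-\mu-\frac{\nu}{X(u)}\label{ratio}
\end{equation}
decreases strictly from $+\infty$ to $-\infty$. So $\Pi$ has a single zero $u_H$ in $[-u_m,u_m]$, with $0<u_H<1$, and has the sign of $u_H-u$. It follows that $u\to u_H$.

By Eq.~(\ref{hub}), the deceleration parameter tends to
\begin{equation}
q_H=\frac{u_H^2-\beta^2(1-u_H)^2}{u_H}.
\end{equation}
This is negative exactly when $u_H<u_c\equiv\beta/(\beta+1)$. Put
\begin{equation}
r_c=X(u_c)=\frac{2\beta^2}{(\beta+1)c^2}-1.
\end{equation}
If $r_c\le0$, then $u_H<u_m\le u_c$. If $r_c>0$, the function (\ref{ratio}) takes the value $\mu_c-\mu-\nu/r_c$ at $u_c$, and $u_H<u_c$ exactly when this value is negative. We conclude:

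\begin{theorem}
For the Hubble horizon cut-off let $k=0$, $\omega>0$, $0<c<\beta$, $\lambda_\Lambda>0$ and $\lambda_m\ge0$. Every expanding solution with non-negative densities converges to the scaling solution $r=X(u_H)>0$. This solution accelerates if and only if $r_c\le0$ or $3\lambda_\Lambda>(\mu_c-3\lambda_m)r_c$.
\end{theorem}

\section{Coincidence problem with a dynamical Brans-Dicke field}

We begin with the event horizon cut-off. By Theorem 1, the two conditions that $f(0)>0$ and that $f-\mu_cr$ is bounded above drive all admissible data to an accelerating state with a finite, nonzero density ratio. If Eq.~(\ref{balance}) has only one root, as it does in the linear case, this ratio is independent of the initial data. No choice of $f$ makes $r$ oscillate with undamped amplitude.

A nonzero final ratio needs a sustained transfer of energy. Equation (\ref{calE}) shows that ${\cal E}$ increases with $\beta$ at fixed $s$. Hence $s(r)$ increases strictly with $\beta$, and so does $f_*(r)$ for $r>0$. Einstein gravity corresponds to $\beta=1$, where $s=1+1/(c\sqrt{1+r})$. For every interaction, a horizon solution with $0<r_\infty<\infty$ therefore satisfies
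\begin{equation}
\lim\frac{Q}{H\rho_m}=2\beta s(r_\infty)-1>1+\frac{2}{c\sqrt{1+r_\infty}}.\label{cost}
\end{equation}
The right-hand side is the Einstein value \cite{Karwan}, and it is approached as $\omega\to\infty$. Thus the transfer per Hubble time does not switch off when $r$ levels out. Holding a given ratio takes a stronger interaction in Brans-Dicke theory than in Einstein gravity.

For the linear interaction with $\nu>0$ and $\mu\le1$, condition (\ref{sharp}) holds for every $\omega$. The function $\Delta$ in Eq.~(\ref{Delta}) increases with both $r$ and $\beta$. So $r_\infty$ increases strictly with $\omega$ and stays below its Einstein value.

As an example, take $c^2=1.1$ and $\lambda_\Lambda=\lambda_m=b^2=0.02$, as in Ref.~\cite{FDS}. Then $\Delta(0.022)>0.022\,(0.94+1.88)>0.06=\nu$, and therefore
\begin{equation}
0<r_\infty<0.022\qquad\mbox{for every }\omega>0.
\end{equation}
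This is far below the present ratio of about $0.4$. By Eq.~(\ref{cost}), a final ratio of $0.4$ with the same $c$ would need $b^2>0.24$. The final behaviour of the scalar field is also fixed, since Eq.~(\ref{fixed}) gives $\beta-1<n<3/(2\omega)$.

The attractor decides the fate of the universe through $\dot L=h-1$. If $h$ tends to a value above one, the expansion lasts forever and is asymptotically a power law. If it tends to a value below one, $L$ vanishes at a finite time, at which $a$ and $H=h/L$ diverge. This is a Big Rip. In Eq.~(\ref{fixed}), $h$ decreases with $s$, and it equals one when $\beta s^2-s-2\beta=0$. At that point
\begin{equation}
\Gamma=\Gamma_1\equiv\sqrt{9+\frac{12}{\omega}},\qquad 2n=\Gamma_1-3,\qquad {\cal E}=1+2n-\frac{n^2}{\kappa}=\frac{\Gamma_1(\Gamma_1-1)}{\Gamma_1+3}.
\end{equation}
Write this value of ${\cal E}$ as $c^2(1+r_{dS})$, and let $\nu>0$ and $\mu\le\mu_c$. Since $\Delta$ is increasing and $\Gamma_1>\mu_c$, we have $r_\infty<r_{dS}$ exactly when $\nu<(\Gamma_1-\mu)r_{dS}$. So all admissible data end in a Big Rip if
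\begin{equation}
c^2\Big(1+\frac{3\lambda_\Lambda}{\Gamma_1-3\lambda_m}\Big)<\frac{\Gamma_1(\Gamma_1-1)}{\Gamma_1+3},
\end{equation}
and none do otherwise. In the case of equality $h-1$ decays exponentially in $\sigma$, because all the eigenvalues are negative. Then $L$ and $H$ tend to positive constants, and the future is de Sitter.

For the Hubble horizon cut-off, Eq.~(\ref{X}) and $0<u_H<1$ give
\begin{equation}
\frac{1-c^2}{c^2}<r_\infty<\frac{1-c^2}{c^2}+\frac{3}{2\omega c^2}.
\end{equation}
The right-hand side also bounds $r$ at all earlier times. At large $\omega$ the ratio is thus set by the choice of $c$, and a small final ratio excludes an earlier era with large $r$. The objection of Gong and Liu \cite{GongLiu} therefore remains, even though the attractor is global. In particular, $c^2=1.1$ is compatible with the presence of matter in a flat universe only for $\omega<15$.

\section{Concluding remarks}

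Earlier support for a resolution of the coincidence problem in this model came from a prescribed scalar field, linear stability and numerical examples. We have replaced these by global results for the full field equations. With the event horizon cut-off, the density ratio has a limit for every $C^1$ interaction function. Its possible finite limits are the intersections of that function with one explicit curve $f_*$. For the linear interaction, Eq.~(\ref{sharp}) is necessary and sufficient for a global scaling attractor when $\lambda_\Lambda>0$. In the same range the future boundary condition holds automatically, so the local equations and the present data suffice to determine the evolution.

The Brans-Dicke field has two opposite effects. It widens the range of $3\lambda_m$ with a global attractor from $3\lambda_m\le1$ to $3\lambda_m\le\mu_c$. It also raises the coupling needed to hold a given ratio. Both effects are of order $1/\omega_{BD}$ at large $\omega_{BD}$.

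These results concern homogeneous and isotropic backgrounds. They show when the final density ratio is independent of the initial conditions. As Karwan stressed for Einstein gravity \cite{Karwan}, whether the present universe is already near that state is a separate, observational question.

\end{document}
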